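\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How negative can the active gravitational mass of a charged body be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The active gravitational mass of a charged body decreases as the body is
approached and can become negative. We prove a sharp inequality that limits
this effect on a surface of any shape in a static exterior field. The interior
may depend on time and need have no symmetry. It is only required to be
globally hyperbolic and to have non-negative null energy on average along each
light ray crossing it. For a Reissner-Nordstr\"om exterior of mass $M$ the
active mass cannot stay below $-M/2$, and this constant is optimal. The method
also bounds the size of sources of the Kerr-Newman field.
\end{abstract}

\noindent Petkov \cite{petkov}, commenting on an argument of Hushwater,
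considered the field of a body of mass $M$ and charge $Q$. With $G=c=1$ it is
\begin{equation}
ds^{2}=-F\,dt^{2}+F^{-1}dr^{2}+r^{2}\left( d\theta ^{2}+\sin ^{2}\theta\,
d\phi ^{2}\right) ,\qquad F=1-\frac{2M}{r}+\frac{Q^{2}}{r^{2}}.  \label{rn}
\end{equation}
He observed that explaining the weakening of gravity by the field energy left
outside the radius $r$ makes the active gravitational mass depend on distance.
The dependence is real. A neutral particle in radial fall has acceleration
$-m(r)/r^{2}$ with respect to proper time, where
\[
m(r)=M-\frac{Q^{2}}{r}
\]
is Whittaker's active mass \cite{active}. This function is unbounded below, so
one must ask how much of its range can lie outside an actual body.

For static fluid spheres of radius $R$, Ponce de Le\'on \cite{ponce} obtained
$R\geq Q^{2}/M$, and hence $m\geq 0$, from the energy conditions. This needs
the strong energy condition, which the tensions holding a charge together may
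violate \cite{models}. Non-negativity of Hushwater's mass $M-Q^{2}/2R$ gives
only $m\geq -M$. Without spherical symmetry, the closest results are geometric.
They are Colesanti's inequality for convex bodies \cite{colesanti}, its
Riemannian version due to Kolesnikov and Milman \cite{km}, and the extension by
Huang and Zhu \cite{hz}, based on the Reilly formula of Li and Xia \cite{lx}.
The last of these applies to static interiors obeying the null energy
condition. Its proof solves an elliptic equation on the static slice. We shall
remove the assumption that the interior is static, and use the energy condition
only in averaged form.

Let $\Sigma $ be a smooth closed connected surface that surrounds the body and
is at rest in a static exterior. Its world tube $\mathcal{T}=J\times \Sigma $,
where $J$ is an open time interval, has metric and second fundamental form
\[
-N^{2}dt^{2}+\gamma ,\qquad \Pi =-gN^{2}dt^{2}+A .
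\]
Here $A$ is the second fundamental form of $\Sigma $ in space, taken with the
outward normal $\nu $, and $g=\partial _{\nu }\ln N$ is the inward
gravitational acceleration. The enclosed active mass is $(4\pi )^{-1}\int Ng$.
Unmarked integrals are over $\Sigma $ with the area element of $\gamma $. Put
\[
H=\operatorname{tr}A,\qquad \kappa =A-g\gamma .
\]
We assume $H>0$ and $\kappa >0$. Both hold automatically on a strictly convex
surface on which gravity is repulsive. Let $d$ be the distance of the metric
$\gamma /N^{2}$, which is the light travel time along $\Sigma $, and let $D$ be
the largest value of $d$.

By an \emph{interior} we mean a smooth spacetime $\mathcal{B}$ whose boundary
is $\mathcal{T}$, with the above metric and second fundamental form, and which
is globally hyperbolic: it is causal and its causal diamonds are compact
\cite{afs}. No symmetry, topology or geodesic completeness is assumed, so black
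holes may form in $\mathcal{B}$. The energy condition is
\begin{equation}
\int_{\sigma }\operatorname{Ric}(k,k)\,d\lambda \geq 0  \label{anec}
\end{equation}
for every null geodesic $\sigma $ in $\mathcal{B}$ with both ends on
$\mathcal{T}$, where $\lambda $ is an affine parameter and
$k=d\sigma /d\lambda $.

\medskip
\noindent \textbf{Theorem.} \emph{If $J$ is longer than $D$ and $\mathcal{T}$
has an interior satisfying \eqref{anec}, then}
\begin{equation}
I(\psi ):=\int N\left[ \kappa ^{-1}(\nabla \psi ,\nabla \psi )-H\psi ^{2}
\right] \geq 0\qquad \text{\emph{whenever}}\qquad \int NH\psi =0.  \label{main}
\end{equation}

Lowering $g$ lowers $\kappa ^{-1}$, so \eqref{main} limits gravitational
repulsion in terms of exterior data alone. It is sharp for every strictly
convex shape. Indeed, in flat spacetime each Cartesian component $\psi $ of
$\nu $ satisfies $\operatorname{div}(A^{-1}\nabla \psi )=-H\psi $ and gives
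equality. For a compact static interior obeying the pointwise null energy
condition, \eqref{main} follows from \cite[Theorem 1.3]{hz}.

Deriving positivity from the focusing of light is an idea of Penrose, Sorkin
and Woolgar \cite{psw}, developed for boundaries at infinity in \cite{gw}. At a
finite boundary we proceed as follows. Points 1 and 2 show that no timelike
curve joins two points of an untrapped cross-section of $\mathcal{T}$. Points 3
and 4 construct a cross-section contradicting this if \eqref{main} fails.
Points 5 and 6 apply the result to charged bodies.

\medskip
1. A \emph{cut} is a surface $t=f(x)$ in $\mathcal{T}$ with $N|\nabla f|<1$.
Its future unit normal within $\mathcal{T}$ is
\[
u=\frac{v}{N}\,\partial _{t}+W,\qquad v=\left( 1-N^{2}|\nabla f|^{2}\right)
^{-1/2},\qquad W=vN\nabla f ,
\]
and $v^{2}=1+|W|^{2}$. Its mean curvature in $\mathcal{T}$ is the divergence of
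$u$,
\[
\tau =N^{-1}\operatorname{div}(NW).
\]
The trace of $\Pi $ over the cut is
\[
\operatorname{tr}\Pi +\Pi (u,u)=(H+g)-gv^{2}+A(W,W)=H+\kappa (W,W).
\]
Hence the null expansions along $u\pm \nu $ are
\begin{equation}
\theta _{\pm }=\tau \pm \left[ H+\kappa (W,W)\right] .  \label{theta}
\end{equation}
We call the cut \emph{untrapped} if $\theta _{-}<0<\theta _{+}$. The cuts of
constant $t$ are untrapped, and time translation preserves the property.

\medskip
2. Write $p\leq q$ and $p\ll q$ for the causal and chronological relations of
$\mathcal{B}$. The first is closed, the second is open, and either of
$p\leq q\ll r$ and $p\ll q\leq r$ implies $p\ll r$ \cite{afs}. Shift $t$ so
that $[0,D]\subset J$. We need three facts.

(a) \emph{A causal curve $\sigma $ in $\mathcal{B}$ whose ends are not
chronologically related is a null geodesic. It meets $\mathcal{T}$ at most at
its ends, and does so transversally.} In particular, distinct points joined by
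a causal curve within $\mathcal{T}$ are chronologically related in
$\mathcal{B}$.

To see this, extend the metric slightly across $\mathcal{T}$ and let $\zeta $
be the signed distance from $\mathcal{T}$, positive outside. For a null vector
$k=N^{-1}\partial _{t}+e$ tangent to $\mathcal{T}$,
\begin{equation}
\operatorname{Hess}\zeta \,(k,k)=\Pi (k,k)=\kappa (e,e)>0.  \label{convex}
\end{equation}
Thus each point of $\mathcal{T}$ has a convex neighbourhood $U$ in which every
critical point of $\zeta $ along a null geodesic is a strict minimum. A null
geodesic segment in $U$ with ends in $\mathcal{B}$ therefore stays in
$\mathcal{B}$, and no null geodesic contained in $\mathcal{B}$ is tangent to
$\mathcal{T}$.

Suppose that $\sigma $ fails to be a null geodesic near one of its points.
Arbitrarily close to that point it contains points $p'$, $q'$ with $q'$ in the
local timelike future of $p'$. Away from $\mathcal{T}$ this gives $p'\ll q'$.
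Near $\mathcal{T}$, move $q'$ to the past along a timelike curve of constant
$\zeta $ until it meets the future light cone of $p'$ in $U$, at $q''$. Then
$p'\leq q''\ll q'$ in $\mathcal{B}$. In both cases the ends of $\sigma $ are
chronologically related, which proves (a).

(b) \emph{Let $S'$ and $S$ be pieces of untrapped cuts through distinct points
$p\leq q$. Then $p'\ll q'$ for some $p'\in S'$ and $q'\in S$.}

Suppose not. By (a), $p$ and $q$ are joined by a null geodesic $\sigma $ that
is transversal to $\mathcal{T}$ at both ends and avoids it in between. Small
variations of $\sigma $ with ends on $\mathcal{T}$ remain in $\mathcal{B}$. A
null geodesic from a spacelike surface to a point can be varied into a timelike
curve unless it is normal to the surface and has no focal point before its end
\cite[Theorem 10.51]{oneill}. So $\sigma $ leaves $S'$ along $u-\nu $, reaches
$S$ along $u+\nu $, and has no focal point of either surface strictly between
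$p$ and $q$.

Take an intermediate point $z$ of $\sigma $. The null hypersurface issuing from
$S'$ and the one arriving at $S$ are smooth and tangent at $z$. No point of the
second is in the chronological future of the first. Comparing their Hessians as
graphs at $z$, we find that their expansions $\theta '$ and $\theta $ along $k$
satisfy $\theta '(z)\geq \theta (z)$. But $\theta '(p)<0<\theta (q)$, so
Raychaudhuri's equation gives
\[
\theta '(z)<-\int_{p}^{z}\operatorname{Ric}(k,k)\,d\lambda ,\qquad
\theta (z)>\int_{z}^{q}\operatorname{Ric}(k,k)\,d\lambda .
\]
This contradicts \eqref{anec}.

(c) \emph{No two points of an untrapped cut with $0\leq f\leq D$ are
chronologically related in $\mathcal{B}$.}

We first treat an arbitrary level $t=t_{0}$ in $J$. Suppose that it contains
two chronologically related points. Move one copy $S'$ of it steadily to the
future and another copy $S$ to the past, within $J$, until their separation
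exceeds $D$. Initially some point of $S'$ chronologically precedes a point of
$S$. At the end all of $S$ precedes all of $S'$, so by causality no causal
curve runs from $S'$ to $S$. By compactness there is a last position at which
such a curve exists, and the separation there is positive. By (b) there is then
also a timelike curve from $S'$ to $S$. Since $\ll $ is open, that position was
not the last, a contradiction.

It follows that $p\leq q$ implies $t(p)\leq t(q)$ for $p,q\in \mathcal{T}$.
Now suppose that the cut $S=\{t=f\}$ contains two chronologically related
points. Consider the pairs $p\leq q$ with $q\in S$ and with $p\in \mathcal{T}$
on a translate $t=f+c$, $c\geq 0$. They form a compact set, because
$0\leq t(p)\leq t(q)\leq D$. So $c$ attains a maximum, which is positive. As
before, (b) and the openness of $\ll $ allow $c$ to be increased. This proves
(c).

\medskip
3. Assume that some $\psi $ violates \eqref{main}. The constraint on $\psi $
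says that it is $I$-orthogonal to the constants, and $I(1)<0$. Thus $I$ is
negative definite on a plane. Its second eigenfunction $\eta $, relative to
$\int N\eta ^{2}$, has a negative eigenvalue and changes sign. Testing the
eigenvalue equation with the positive and negative parts of $\eta $ shows that
$I$ is negative on both. Smoothing $\max (\pm \eta -\delta ,0)$ for small
$\delta >0$, we obtain smooth functions $\psi _{1},\psi _{2}$ with disjoint
supports and $I(\psi _{i})<0$. Fix $\beta \in (0,1)$ so close to $1$ that
\begin{equation}
\delta _{i}:=\int N\left[ \beta H\psi _{i}^{2}-\beta ^{-1}\kappa ^{-1}(\nabla
\psi _{i},\nabla \psi _{i})\right] >0,\qquad i=1,2.  \label{gap}
\end{equation}
Choose smooth functions $0\leq \chi _{i}\leq 1$ with disjoint supports such
that $\chi _{i}=1$ on the support of $\psi _{i}$. For $\varepsilon >0$ and a
spacelike graph $f$ define
\[
B=\frac{H+\kappa (W,W)}{1+\varepsilon v},\qquad E_{i}=\int N\chi _{i}B,\qquad
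c_{i}=\beta \,\frac{\min (E_{1},E_{2})}{E_{i}} .
\]
We claim that for every $\varepsilon >0$ there is a smooth solution of
\begin{equation}
\tau =Y[f]:=(c_{1}\chi _{1}-c_{2}\chi _{2})B .  \label{pde}
\end{equation}
Note that $\int NY[f]=0$ and $\max (c_{1},c_{2})=\beta <1$. By \eqref{theta},
every solution is untrapped.

We first bound $v$ for smooth solutions of $\tau =sY[f]$, $0\leq s\leq 1$, by
Bartnik's method \cite{bartnik}. The constants in this estimate may depend on
$\varepsilon $, but not on $s$, $f$ or the number $\Lambda \geq 1$ introduced
below. Regard the $c_{i}$ as numbers in $[0,1]$ and $Y$ as a function of
$(x,W)$. In a fixed finite atlas,
\begin{equation}
|Y|+|\partial _{x}Y|\leq Cv,\qquad |\partial _{W}Y|\leq C.  \label{growth}
\end{equation}
Let $L$ be the shape operator of the graph $S$ in the tube
$\mathbb{R}\times \Sigma $, so that $LX=\nabla _{X}u$ and
$\operatorname{tr}L=\tau $. Decompose the Killing field as
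$\partial _{t}=wu+\xi $ with $\xi $ tangent to $S$. Then $w=Nv$ and
$|\xi |^{2}=N^{2}(v^{2}-1)$. The vector $u$ and all unit tangents of $S$ have
coordinate components $O(v)$. Together with $\tau =O(v)$ this gives
\[
\nabla ^{S}t=-\xi /N^{2},\qquad \Delta _{S}t=O(v^{2}),\qquad
\nabla ^{S}w=-L\xi +O(v^{2}).
\]
Time translation preserves mean curvature, so the variation formula for $\tau $
yields
\[
\Delta _{S}w=\left( |L|^{2}+\operatorname{Ric}_{\mathcal{T}}(u,u)\right) w
-\xi (\tau ).
\]
Suppose that $v\geq 2$ at a maximum of $\ln w+\Lambda t$ on $S$, and put
$e=\xi /|\xi |$. The vanishing of the gradient gives
$Le=-(\Lambda v/N)e+O(v)$. Therefore
\[
|L|^{2}\geq \langle Le,e\rangle ^{2}+\left( \tau -\langle Le,e\rangle \right)
^{2}\geq \frac{2\Lambda ^{2}v^{2}}{N^{2}}-C\Lambda v^{2},\qquad
|\nabla ^{S}\ln w|^{2}\leq \frac{\Lambda ^{2}v^{2}}{N^{2}} .
\]
The derivative of $x$ along $e$ is $O(v)$. That of $W$ is $O(\Lambda v^{2})$,
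since it consists of components of $Le$ and Christoffel terms of order $v^{2}$.
By \eqref{growth}, $\xi (\tau )/w=O(\Lambda v^{2})$. Also
$\operatorname{Ric}_{\mathcal{T}}(u,u)=O(v^{2})$. At the maximum we thus have
\[
0\geq \Delta _{S}(\ln w+\Lambda t)\geq \left( \Lambda ^{2}/N^{2}-C\Lambda
\right) v^{2},
\]
which is false for a large fixed $\Lambda $. So $v<2$ at the maximum. As $f$
varies by at most $D$, we get $w\leq 2e^{\Lambda D}\max N$ everywhere.

The equation is now uniformly elliptic and of divergence form, with bounded
right side. Normalize $f$ by $\int f=0$. The H\"older gradient estimate and the
Schauder estimates \cite[Theorem 13.1 and Chapter 6]{gt} provide a constant $V$
such that $v<V$ and $\Vert f\Vert _{C^{1,1/2}}<V$ for all these solutions.

Let $\mathcal{U}$ be the set of spacelike $f\in C^{1,1/2}$ of mean zero that
obey these two bounds. It is bounded and open, and contains $0$. We have
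$\tau =\mathcal{L}_{f}f$, where
\[
\mathcal{L}_{f}h=Nv\left( \gamma ^{ab}+W^{a}W^{b}\right) \nabla _{a}\nabla
_{b}h+v\left( 2+|W|^{2}\right) \nabla N\cdot \nabla h
\]
and the coefficients are computed from $f$. This operator has index zero. By
the maximum principle its kernel consists of the constants and its range
contains no non-zero constant. Hence for $f\in \overline{\mathcal{U}}$ there
are a unique $h\in C^{2,1/2}$ of mean zero and a unique number $c$ with
$\mathcal{L}_{f}h+c=Y[f]$. By the Schauder estimates the map
$\mathcal{G}:f\mapsto h$ is continuous and compact in $C^{1,1/2}$.

If $f=s\mathcal{G}f$, then $\tau +sc=sY[f]$, and integration against $N$ gives
$sc=0$. Such an $f$ is smooth by elliptic regularity, so it cannot lie on
$\partial \mathcal{U}$. The Leray-Schauder degree of $\mathrm{id}-\mathcal{G}$
on $\mathcal{U}$ is therefore one, and \eqref{pde} has a solution.

\medskip
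4. We now let $\varepsilon \rightarrow 0$, with constants independent of
$\varepsilon $. As in Schoen and Yau's treatment of Jang's equation \cite{sy},
an eigenvalue inequality forces the solutions to degenerate. Choose $i$ with
$c_{i}=\beta $, multiply \eqref{pde} by $N\psi _{i}^{2}$ and integrate by
parts. This gives
\begin{align*}
\beta \int N\psi _{i}^{2}B &\leq 2\int N\left| \psi _{i}\,W\cdot \nabla
\psi _{i}\right| \\
&\leq \int N\left[ \frac{\beta \psi _{i}^{2}\,\kappa (W,W)}{1+\varepsilon v}
+\frac{1+\varepsilon v}{\beta }\,\kappa ^{-1}(\nabla \psi _{i},\nabla
\psi _{i})\right] .
\end{align*}
The terms containing $\kappa (W,W)$ cancel. Using
$(1+\varepsilon v)^{-1}\geq 1-\varepsilon v$ and \eqref{gap}, we obtain
$\delta _{i}\leq C\varepsilon \int v$. Hence $\int v\rightarrow \infty $.

Put $\Phi =c_{1}E_{1}=c_{2}E_{2}$, and let $\omega _{i}$ be the probability
measure on $\Sigma $ with density $N\chi _{i}B/E_{i}$. For every Lipschitz
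function $\varphi $, equation \eqref{pde} gives
\[
\Phi \int \varphi \,d(\omega _{2}-\omega _{1})=\int NW\cdot \nabla \varphi .
\]
For $\varphi =f$ the right side is $\int (v-v^{-1})\geq \int v-|\Sigma |$,
where $|\Sigma |$ is the area, while the left side is at most $\Phi D$. So
$\Phi \rightarrow \infty $. For any $\varphi $ that is $1$-Lipschitz with
respect to $d$, the right side is at most $\int v$. By Kantorovich-Rubinstein
duality there is thus a probability measure $\varpi $ on
$\Sigma \times \Sigma $, with marginals $\omega _{1}$ and $\omega _{2}$, for
which the mean of $d(x,y)$ is at most $\Phi ^{-1}\int v$. Subtracting,
\[
\int_{\Sigma \times \Sigma }\left[ d(x,y)-f(y)+f(x)\right] d\varpi \leq
\frac{|\Sigma |}{\Phi } .
\]
There are therefore points $x\in \operatorname{supp}\chi _{1}$ and
$y\in \operatorname{supp}\chi _{2}$ with
\begin{equation}
d(x,y)-|\Sigma |/\Phi \leq f(y)-f(x)\leq d(x,y).  \label{null}
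\end{equation}

Shift each solution so that $0\leq f\leq D$. Along a subsequence the points
$(f(x),x)$ and $(f(y),y)$ converge to points $p$ and $q$ of $\mathcal{T}$.
These are distinct because the two supports are disjoint, and by \eqref{null}
they are joined by a null curve in $\mathcal{T}$. By (a), $p\ll q$. Since
$\ll $ is open, for some $\varepsilon >0$ two points of an untrapped cut are
chronologically related. This contradicts (c) and proves the theorem.
\hfill $\square $

\medskip
5. Under the hypotheses of the theorem on $J$ and $\mathcal{B}$, let $\Sigma $
be any strictly convex equipotential surface, so that $N$ is constant. Let
$k_{0}$ be its least principal curvature and $\lambda _{1}$ the first non-zero
eigenvalue of its Laplacian. Then
\[
\max_{\Sigma }g\geq k_{0}-\frac{\lambda _{1}}{\min_{\Sigma }H}.
\]
Otherwise $\kappa >(\lambda _{1}/\min H)\gamma $, and $I$ would be negative
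definite on the plane spanned by $1$ and an eigenfunction for $\lambda _{1}$.
That plane contains a non-zero function obeying the constraint in \eqref{main}.

For a sphere $r=R$ with $F(R)>0$ in the metric \eqref{rn}, we have $N^{2}=F$,
$A=N\gamma /R$, $g=m(R)/NR^{2}$ and $D=\pi R/N$. Setting
$\mu (r)=M-2Q^{2}/3r$, we find
\[
\kappa =\frac{1-3\mu (R)/R}{NR}\,\gamma ,\qquad
I(\cos \theta )=\frac{8\pi N^{2}\mu (R)}{1-3\mu (R)/R}.
\]
If $\mu (R)<0$, then $\kappa >0$ and \eqref{main} fails. So if the body stays
inside this sphere for longer than $\pi R$, as read on clocks at rest on the
sphere, then whatever it does inside,
\begin{equation}
3MR\geq 2Q^{2},\qquad \text{and}\qquad m(r)\geq -\frac{M}{2}\quad
\text{for }r\geq R.  \label{half}
\end{equation}

Models of the known type \cite{models} show that the constants are optimal. Let
$|Q|>M>0$, and take $R$ just above $2Q^{2}/3M$, so that $0<\mu (R)<R/6$. Choose
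a smooth charge profile $q(r)$, zero for $r\leq R/2$ and equal to $Q$ for
$r\geq R$, with $\frac{2}{3}\int_{0}^{R}q^{2}s^{-2}ds=\mu (R)$. Continue $\mu $
and $F$ inward by
\[
\mu (r)=\frac{2}{3}\int_{0}^{r}\frac{q^{2}}{s^{2}}\,ds,\qquad
F(r)=1-6r^{2}\int_{r}^{\infty }\frac{\mu (s)}{s^{4}}\,ds .
\]
The metric is \eqref{rn} for $r\geq R$ and de Sitter near the centre. Inside,
$(F/r^{2})'=-2(r-3\mu )/r^{4}<0$, so $F>0$ and the interior is globally
hyperbolic. For a null vector $k$ with angular part $k_{\perp }$,
\[
\operatorname{Ric}(k,k)=\left( \frac{F''}{2}+\frac{1-F}{r^{2}}\right)
|k_{\perp }|^{2}=\frac{2q^{2}}{r^{4}}\,|k_{\perp }|^{2}\geq 0 .
\]
As $R$ decreases to $2Q^{2}/3M$, the active mass $m(R)$ tends to $-M/2$.

\medskip
6. The argument also applies to a rotating charge, whose exterior is not
static. Violations of energy conditions are known for the special
G\"urses-G\"ursey family of rotating interiors \cite{rotating}; here the
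interior is again arbitrary. Consider the tube $r=R$ of the Kerr-Newman metric
with angular momentum $Ma$, in Boyer-Lindquist coordinates. Put
$x=\cos \theta $, $\rho ^{2}=r^{2}+a^{2}x^{2}$ and
\[
\Delta =r^{2}+a^{2}-2Mr+Q^{2},\quad P=\frac{(r^{2}+a^{2})^{2}}{\Delta },\quad
b^{2}=P-a^{2},\quad Z=b^{2}+a^{2}x^{2}.
\]
The tube has normal $\nu =\rho ^{-1}\sqrt{\Delta }\,\partial _{r}$ and metric
\[
-N^{2}dt^{2}+\rho ^{2}d\theta ^{2}+\frac{\Delta Z\sin ^{2}\theta }{\rho ^{2}}
(d\phi -\Omega \,dt)^{2},\qquad N^{2}=\frac{\rho ^{2}}{Z},
\]
where $\Omega $ is the angular velocity of frame dragging. Assume that $\Delta $,
$b^{2}$ and $H$ are positive, and that $\Pi (k,k)>0$ for all null tangents $k$,
as in \eqref{convex}. This holds when $M$ and $Q$ are small at fixed $a$ and
$R$, since for $M=Q=0$ the surface is a strictly convex spheroid in flat space.

For axisymmetric cuts, $u=vn+W$, where
$n=N^{-1}(\partial _{t}+\Omega \partial _{\phi })$ and $W$ is parallel to
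$\partial _{\theta }$. Since $\Pi (n,n)=-g$ and $\Pi (n,\partial _{\theta })=0$,
point 1 holds with $\kappa $ replaced by $\kappa _{0}\gamma $. With primes
denoting derivatives in $r$,
\[
\kappa _{0}=\partial _{\nu }\ln \frac{\rho }{N}=\frac{\sqrt{\Delta }}{\rho }\,
\frac{P'}{2Z}>0,\qquad
H=\frac{\sqrt{\Delta }}{2\rho }\left( \frac{\Delta '}{\Delta }+\frac{P'}{Z}
\right) .
\]
Point 2 is unchanged. In particular, any two points whose times differ by more
than $D$ are still joined by a timelike curve in the tube: follow meridians
with $d\phi =\Omega \,dt$ through the pole that gives the shorter route. The
construction in points 3 and 4 uses only the data $N,\gamma ,H,\kappa $ on
$\Sigma $. If the $\psi _{i}$ and $\chi _{i}$ are axisymmetric, $\mathcal{G}$
preserves axisymmetry, and we may take $f$ axisymmetric. In \eqref{null} we can
then rotate the second point so that the limit points are joined by a null
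curve with $d\phi =\Omega \,dt$. Thus $I$ cannot be negative on two
axisymmetric functions with disjoint supports.

If $\psi (x)$ is odd, its positive and negative parts each carry half of
$I(\psi )$. Truncating them as in point 3 shows that $I(\psi )\geq 0$, that is,
\[
\int_{-1}^{1}\left[ \frac{4Z(1-x^{2})}{P'}\,\psi _{x}^{2}-\left( \Delta '
+\frac{\Delta P'}{Z}\right) \psi ^{2}\right] dx\geq 0 .
\]
The function $\psi =x/\sqrt{Z}$ satisfies
$\left( Z(1-x^{2})\psi _{x}\right) _{x}=-b^{2}(1+P/Z)\psi $. Every source that
obeys \eqref{anec} and stays within $r=R$ for longer than $D$ therefore
satisfies, at $r=R$,
\begin{equation}
\left( 4b^{2}-\Delta 'P'\right) K_{1}+\left( 4b^{2}P-\Delta P'^{2}\right)
K_{2}\geq 0,\qquad K_{j}=\int_{-1}^{1}\frac{x^{2}}{Z^{j}}\,dx.  \label{kn}
\end{equation}

For $a=0$ this is \eqref{half}. To first order in $M$ and $Q^{2}$ the two
brackets are $4(2MR-Q^{2})$ and $8R^{2}(2MR-Q^{2})-4Q^{2}(R^{2}+a^{2})$. Up to
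terms of second order, \eqref{kn} then reads
\[
M\geq \frac{Q^{2}}{4R}\left[ 1-\frac{R^{2}}{a^{2}}+\frac{(R^{2}+a^{2})^{2}}
{a^{3}R}\arctan \frac{a}{R}\right] ,
\]
which for $a\gg R$ becomes $R^{2}\geq \pi aQ^{2}/8M$. For the mass, charge and
spin of the electron, $R$ must be at least about $1.5\times 10^{-14}$ m. This
is ten times the value $Q^{2}/2M$ of L\'opez's shell model \cite{lopez}, so no
smooth, globally hyperbolic version of that model obeys the null energy
condition, even with a time-dependent interior.

\medskip
We do not claim that the duration $D$ or the rotating bound \eqref{kn} is
optimal. The inequalities \eqref{main} and \eqref{half} are sharp, and the
second has a simple reading in terms of Petkov's comparison of active and
inertial mass. In flat spacetime the Coulomb field outside a slowly moving
sphere carries $\frac{4}{3}\cdot Q^{2}/2r$ of momentum per unit velocity. The
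share of the inertia left inside is $\mu (r)$, so it too depends on distance.
Both $\mu (r)$ and $m(r)=\frac{1}{2}[3\mu (r)-M]$ tend to $M$ when the whole
system is enclosed. Outside a lasting body the null energy condition allows the
enclosed active mass to be negative, but only as far as the value $-M/2$ at
which the enclosed inertia vanishes.

\end{document}
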